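\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{ }
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb{C}}
\def\cA{\mathscr{A}}\def\cB{\mathscr{B}}\def\cF{\mathscr{F}}\def\cG{\mathscr{G}}
\def\cN{\mathscr{N}}\def\cO{\mathscr{O}}\def\cP{\mathscr{P}}\def\cS{\mathscr{S}}
\def\cT{\mathscr{T}}\def\fg{\mathfrak{g}}\def\fM{\mathfrak{M}}
\def\sB{\mathsf{B}}\def\sM{\mathsf{M}}\def\sS{\mathsf{S}}\def\sW{\mathsf{W}}
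\def\be{\mathbf{e}}\def\hO{\widehat{\Omega}}\def\vac{|0\rangle}

\title[Jacobi forms and non-renormalization in every genus]{Conformal blocks of Calabi--Yau $N=2$ vertex algebras are Jacobi forms in every genus, and their sum over spin structures vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

\begin{nolabel}
Let $V$ be a topological $N=2$ vertex algebra of central charge $c$. Heluani and Van Ekeren \cite{HvE} showed that, under finiteness conditions, the supertraces $\str_M o(a)q^{L_0}y^{J_0}$ are flat sections of the bundle of conformal blocks over the moduli space of elliptic supercurves, and that they transform as Jacobi forms of index $c/6$. See also \cite{KM}, and \cite{AvEL} for a recent extension to quasi-lisse algebras. A supercurve over a point is a curve $C$ with a line bundle $N$. The variable $y$ records $N$, and the spin structures are four special values of $y$.

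These Jacobi forms have a definite purpose in string theory. Compactification on an $N=2$ theory with integral charges preserves space-time supersymmetry \cite{Gep,BDFM}. In genus one this shows up as a theorem: the Jacobi property forces the sum over spin structures to vanish \cite{Gep,EOTY}. The \emph{non-renormalization theorem} of Martinec and of Dine and Seiberg \cite{Mar,DS} predicts the same cancellation in every genus. It also predicts that the cancellation survives the insertion of any number of massless scalars at zero momentum, so that no potential is generated for them.

In higher genus the integrand is a section of the Berezinian of supermoduli space, built from the super Mumford form and from a conformal block of $V$. This space has no projection onto its reduced space for $g\geq3$ \cite{DW,CDN}. One must therefore first say how the odd moduli are to be integrated, and how the blocks for different spin structures are related.
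\end{nolabel}

\begin{nolabel}
In this article we prove both the Jacobi property and the cancellation in every genus $g\geq2$. We say that $V$ is of \emph{Calabi--Yau type} if $c=3n$ and $V$ is isomorphic to its spectral flow by one unit (Definition \ref{def:CY}). This covers Gepner models and the cohomology of the chiral de Rham complex of a Calabi--Yau $n$-fold. We assume neither rationality, nor $C_2$-cofiniteness, nor unitarity.

By a \emph{superconformal block} we mean a flat section of conformal blocks over an open subset of the moduli space of supercurves, with values in the $n$-th power of the Berezinian of cohomology (Definition \ref{def:block}). Let $\Theta$ be the theta bundle on $\Pic^{g-1}(C)$. Let $\mu$ be the super Mumford isomorphism, $\hO$ the super period matrix, and $\be$ the Berezinian of the normalized holomorphic differentials.

\begin{thm*}
Let $V$ be of Calabi--Yau type with $c=3n$, and let $M_1,\dots,M_k$ be positive energy modules, $k\geq0$. Let $U$ be a small open subset of the Teichm\"uller space $\cT_{g,k}$, and let $\varphi$ be a superconformal block defined near one spin structure over $U$.
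\begin{enumerate}
\item The block $\varphi$ extends uniquely to all supercurves over $U$ with $\deg N=g-1$. Its correlators of primary fields of charges $q_j$ at points $x_j$ are holomorphic sections of $\Theta^n\otimes\bigotimes_jN_{x_j}^{q_j}$ on the whole Jacobian, that is, they obey the elliptic law of Jacobi forms of index $c/6$. In particular $\varphi$ determines a block for every spin structure $\delta$.

\item Let $n\leq3$ and $d=10-2n$. Let $m_i\in M_i$ be massless scalars, and let $p=(p^+,p^-,p^\perp)\in\C^g\otimes\C^d$ be loop momenta. Put
\[
\Psi_\delta(p)=\mu\bigl(\varphi(m_1,\dots,m_k)\otimes\be^{5-n}\bigr)\exp(\pi i\,p\hO p).
\]
Assume that no even theta constant vanishes on $U$, and that the differential with $a$-periods $p^+$ has simple zeros, away from the marked points. This differential defines a canonical projection $\pi$ from supermoduli space to $U$, and
\[
\sum_{\delta\ \mathrm{even}}\pi_*\Psi_\delta(p)=0 .
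\]

\item For any other projections the sum equals $d\bigl(\eta\,e^{\pi i\,p\Omega p}\bigr)$, where $\eta$ is polynomial in $p^-$ and $p^\perp$. If $k=0$ and $g=2$ or $3$, the sum is zero for the projection given by the super period matrix.
\end{enumerate}
\end{thm*}
\end{nolabel}

\begin{nolabel}
The form $\Psi_\delta(p)$ is the holomorphic factor of the $g$-loop integrand for the $k$-th Taylor coefficient of the scalar potential in $d$ dimensions. Part (b) says that bosons and fermions cancel point by point, for each conformal block separately and for every $g$ and $k$.

The theorem concerns the integrand. We do not analyse the boundary of moduli space, the theta-null divisor, or differentials with multiple zeros, and we do not claim that the integrated amplitude vanishes. In this generality it is not expected to: a heterotic compactification with a Fayet--Iliopoulos term acquires a two-loop vacuum energy from the boundary \cite{Wit,DP13}.
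\end{nolabel}

\begin{nolabel}
For flat space, pointwise vanishing is due to D'Hoker and Phong in genus two \cite{DP02} and to Dunin-Barkowski, Fedorov and Sleptsov in genus three \cite{DFS}. Certain free orbifolds were treated in genus two in \cite{DP13}. These works use explicit formulas for the measure, which are not available for an interacting $V$. The mathematical framework for the measure is that of Voronov \cite{Vor} and of Felder, Kazhdan and Polishchuk \cite{FKP1,FKP2,FKP3}.

In arbitrary genus there are physical arguments based on correlators of the ghost system. Atick, Moore and Sen argued in this way that the measure is exact in any supersymmetric background \cite{AMS}. We take two ideas from that literature. The first is to place the odd moduli at the zeros of a holomorphic differential; this is the light-cone or unitary gauge \cite{ADP,LP}. The second is to isolate the dependence on the spin structure in theta functions attached to the $U(1)$ current, and then to use an identity of Riemann type \cite{LL,AGNT}. Our contribution is a proof that starts from the algebraic Mumford isomorphism and from the definition of a conformal block. In particular the relative phases of the spin structures are derived and not chosen.
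\end{nolabel}

\begin{nolabel}
Section \ref{sec:curves} recalls the Mumford isomorphism and proves that it commutes with odd regluings. Section \ref{sec:blocks} defines superconformal blocks. In section \ref{sec:jacobi} we prove (a) by interpreting spectral flow as a Hecke modification of $N$. In section \ref{sec:lightcone} we construct $\pi$ and compute $\Psi_\delta(p)$ exactly. In section \ref{sec:sum} we identify the sum over $\delta$ with the trace of a theta function along an isogeny, and deduce (b) and (c). Section \ref{sec:examples} lists examples.
\end{nolabel}

\section{Preliminaries on supercurves}\label{sec:curves}

\begin{nolabel}
Families are taken over complex supermanifolds $S$. A \emph{supercurve} is a proper submersion $X\to S$ of relative dimension $1|1$ whose reduced fibres are connected curves of genus $g\geq2$. Over a point it has the form $X_N=(C,\cO_C\oplus\Pi N)$, and an odd coordinate $\theta$ is a local frame of $N$. We write $K$ for the canonical bundle of $C$.

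A \emph{SUSY curve} carries in addition a distribution that is locally spanned by $D=\partial_\theta+\theta\partial_z$. Over a point it is $X_\delta$ with $\delta^2=K$. Let $\omega=\omega_X$ be its relative Berezinian. The derivation $d:\cO_X\to\omega$, $f\mapsto[dz|d\theta]Df$, is surjective with kernel $\cO_S$, so sections of $\omega$ have periods. The sheaf $\cS$ of superconformal vector fields is isomorphic to $\omega^{-2}$. Among its odd sections are
\[
G_f=f(z)(\partial_\theta-\theta\partial_z).
\]
We refer to \cite{FKP1} for these facts.
\end{nolabel}

\begin{nolabel}
We write $\cB(\cF)$ for the Berezinian of cohomology of a sheaf on $X$, and $\lambda(R)$ for the determinant of cohomology of a line bundle on $C$. Put $\ell(X)=\cB(\cO_X)$, so that $\ell(X_N)=\lambda(\cO)\lambda(N)^{-1}$. Reordering tensor products of such lines produces signs that depend only on ranks. These never depend on $\delta$, on $N$ or on odd parameters, and we suppress them.

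On $\Pic^{g-1}(C)$ the lines $\Theta_N=\lambda(N)^{-1}$ form the theta bundle. Its space of sections is spanned by the canonical section $\vartheta$, which vanishes at $N$ to order $h^0(N)$ \cite{ACGH}. Given a marking of $C$, we trivialize $\lambda(\cO)\cong\lambda(K)$ by the normalized differentials $\omega_1,\dots,\omega_g$. Then $\ell(X_N)=\Theta_N$.

For a marked SUSY curve with $h^0(\delta)=0$, the module $H^0(\omega)$ is free of rank $g|0$ and has a basis with normalized $a$-periods. The $b$-periods of this basis form $\hO$, and its Berezinian is a generator $\be$ of $\cB(\omega)$. Serre duality identifies $\cB(\omega)$ with $\ell(X)$. On $X_\delta$ we have $\be=\vartheta(\delta)$.
\end{nolabel}

\begin{nolabel}\label{no:regluing}
A \emph{lattice} in the sheaf of meromorphic sections of a vector bundle $\cF$ is an $\cO_S$-submodule that equals $\cF$ away from finitely many points, and at those points lies between $z^j\cF$ and $z^{-j}\cF$ for some $j$, with locally free quotients. For two lattices we have
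\[
\cB(\cF'')\cong\cB(\cF')\otimes\bigotimes_x(\cF'':\cF')_x,\qquad
(\cF'':\cF')_x=\Ber(\cF''_x/\cG)\otimes\Ber(\cF'_x/\cG)^{-1},
\]
where $\cG$ is any sufficiently small lattice.

Let $\fg=\Der\C[z^{\pm1}][\theta]$. Take a point $x$ of $X$ with coordinates $(z,\theta)$, an odd $u\in\fg$, and a new odd parameter $\xi$. The \emph{odd regluing} $X^u$ agrees with $X$ away from $x$, and at $x$ it has the coordinates $(1+\xi u)(z,\theta)$. The sheaf $\cO_{X^u}$ is a lattice in the meromorphic functions on $X$. The same holds for $\omega^j$ and $\cS$ when $X$ is a SUSY curve and $u=G_f$. In each case the local line at $x$ is defined over $\C[\xi]$ and is trivial modulo $\xi$. Since the even part of $\C[\xi]$ is $\C$, we have:
\begin{itemize}
\item[$(*)$] An even isomorphism of invertible $\C[\xi]$-modules is determined by its reduction modulo $\xi$.
\end{itemize}
So the local line has a canonical trivialization, and we obtain isomorphisms
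\[
\iota:\cB(\cF_{X^u})\longrightarrow\cB(\cF_X).
\]
We use the same letter when several distinct points are reglued with independent parameters.
\end{nolabel}

\begin{nolabel}\label{no:mumford}
Let $L$ and $\cF$ be line bundles of rank $1|0$ on a supercurve, and let $\nu$ be an even meromorphic section of $L$ with nonzero reduction. Multiplication by $\nu$ gives
\begin{equation}\label{eq:voronov}
\cB(L\cF)\otimes\cB(\cF)^{-1}\cong\bigotimes_x(L\cF:\nu\cF)_x .
\end{equation}
Multiplication by local generators identifies the right hand sides for different $\cF$. Voronov's theorem states that the resulting isomorphisms between the left hand sides do not depend on the generators or on $\nu$, and commute with base change. See \cite{Vor}, \cite[\S9.2]{FKP2} and, for meromorphic $\nu$, \cite{MV}.

On a SUSY curve take $L=\Pi\omega$ and $\cF=\cO,L,L^2$. This gives $\cB(L^3)/\cB(L)\cong(\cB(L)/\cB(\cO))^2$. Together with Serre duality it gives the \emph{super Mumford isomorphism}
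\[
\mu:\ell(X)^5\longrightarrow\cB(\omega^3)\cong\cB(\cS).
\]
For a universal family, the Kodaira--Spencer map identifies $\cB(\cS)$ with $\Ber\Omega^1_S$.
\end{nolabel}

\begin{lem}\label{lem:local}
Let $X_0$ be a SUSY curve over a point. Let $X$ be obtained from it by regluing along fields $G_{f_a}$ at distinct points $z_a$, with independent odd parameters $\xi_a$. Then $\iota$ commutes with Serre duality and with $\mu$.
\end{lem}

\begin{proof}
Serre duality is induced by the sum of residues on meromorphic sections. This pairing is the same for $X$ and $X_0$, and the lattices $\omega_X^j$ and $\omega_X^{1-j}$ are annihilators of each other. So the duality isomorphisms for $X$ and $X_0$ differ by the product of the local dualities
\[
(\omega^j_X:\omega^j_{X_0})_{z_a}\cong(\omega^{1-j}_X:\omega^{1-j}_{X_0})_{z_a}.
\]
The $a$-th of these is defined over $\C[\xi_a]$. By $(*)$ it preserves the canonical trivializations.

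For $\mu$, choose $\nu$ on $X_0$ with complex coefficients, and use the same meromorphic section on $X$. Under \eqref{eq:voronov} with $\cF=L^j$, the map $\iota$ becomes a product of local isomorphisms
\[
(L_X^{j+1}:\nu L_X^j)_x\cong(L_{X_0}^{j+1}:\nu L_{X_0}^j)_x .
\]
These are the identity for $x\neq z_a$. At $z_a$ they are defined over $\C[\xi_a]$, and so is the generator of $L_X$ given by the reglued coordinates. By $(*)$ they commute with multiplication by the local generators.
\end{proof}

\section{Superconformal blocks}\label{sec:blocks}

\begin{nolabel}
We follow the conventions of \cite{HvE}. A \emph{topological $N=2$ vertex algebra} is a conformal $N_W=1$ SUSY vertex algebra. It carries operators $L_j,J_j,Q_j,H_j$ that represent a central extension of $\fg$, with
\[
L_j=-z^{j+1}\partial_z-(j+1)z^j\theta\partial_\theta,\quad J_j=-z^j\theta\partial_\theta,\quad Q_j=-z^{j+1}\partial_\theta,\quad H_j=z^j\theta\partial_z ,
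\]
and $[J_i,J_j]=\frac c3\,i\,\delta_{i,-j}$. For odd $u\in\fg$ we write $\hat u$ for the corresponding combination of the $Q_j$ and $H_j$. The vectors $Q=Q_{-2}\vac$ and $H=H_{-1}\vac$ have charges $1$ and $-1$, and are killed by $J_j$ for $j>0$.

On $V$, and on each \emph{positive energy} module, we require $L_0$ and $J_0$ to be diagonalizable with integer eigenvalues, and $L_0$ to be bounded below. Eigenspaces may have infinite dimension. Throughout, $c=3n$ with $n$ a non-negative integer.
\end{nolabel}

\begin{nolabel}\label{no:ward}
The algebra $V$ defines a chiral algebra $\cA$ on every supercurve \cite{Hel}, \cite[\S5]{HvE}. Let $X$ have marked points $y_1,\dots,y_k$ carrying the modules $M_i$, and a non-empty finite set of auxiliary points carrying $V$. Choose coordinates at all of them. The de Rham Lie algebra $h(\cA)$ of the complement of these points acts on the tensor product of the inserted modules.

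A \emph{conformal block} is a system of invariant functionals on these tensor products, one for each choice of auxiliary points. We require it to be symmetric in the auxiliary points, equivariant under changes of coordinates, and unchanged by inserting $\vac$.

We shall use one standard fact. If at least one other point is present, an invariant functional is determined by its values with $\vac$ at a given auxiliary point. Indeed $V$ is generated from $\vac$ by modes, and each mode can be approximated by sections with poles at that point and at one other point.
\end{nolabel}

Let $\cP^e\to\cT_{g,k}$ be the relative Picard variety of degree $e$. The reduced fibres $(C,y_i,N)$ of a marked family of supercurves are points of $\cP^e$.

\begin{defn}\label{def:block}
A \emph{superconformal block} on an open set $O\subset\cP^e$ is a rule $\varphi$ that assigns, to each marked family $X/S$ with reduced fibres in $O$, a conformal block $\varphi_X$ with values in $\ell(X)^n$. The rule must commute with isomorphisms and base change. For every odd regluing at a marked or auxiliary point it must satisfy
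\begin{equation}\label{eq:flat}
\iota\,\varphi_{X^u}(\dots,a,\dots)=\varphi_X\bigl(\dots,(1+\xi\hat u)a,\dots\bigr).
\end{equation}
\end{defn}

\begin{rem}
The odd vector fields generate $\fg$. So \eqref{eq:flat} expresses flatness for the usual connection on conformal blocks \cite{BS}, \cite[Ch.~17]{FBZ}, with the twist by $\ell^n$ cancelling the central term. Its counterpart in genus one is the system of differential equations of \cite{HvE}. When the coinvariants form a coherent sheaf, such a connection has a unique local flat section through every block. This is the usual source of superconformal blocks, but nothing below depends on it.
\end{rem}

\begin{nolabel}\label{no:charge}
Suppose that $a$ has charge $q$ and that $J_ja=0$ for $j>0$. Replacing the frame $\theta$ by $h(z)\theta$ then acts on $a$ by $h(0)^{-q}$. Fix even coordinates at points $x_j$ of $C$, and insert vectors $a_j$ of this kind. On the split curves $X_N$ of degree $g-1$ we get
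\begin{equation}\label{eq:section}
\varphi_{X_N}(a_1,a_2,\dots)\in\Theta_N^n\otimes\bigotimes_jN_{x_j}^{q_j},
\end{equation}
and this depends holomorphically on $N$. Scalars in $\operatorname{Aut}(N)$ act trivially on $\Theta_N$, because $\chi(N)=0$. Hence \eqref{eq:section} vanishes unless $\sum q_j=0$.
\end{nolabel}

\begin{defn}\label{def:CY}
Let
\[
\Delta(z)=z^{-J_0}\exp\Bigl(\sum_{j>0}\frac{(-z)^{-j}}{j}J_j\Bigr)
\]
be Li's operator \cite{Li}. We say that $V$ is of \emph{Calabi--Yau type} if there is a linear automorphism $E$ of $V$, homogeneous for the parity, such that for all $a\in V$
\[
E\,Y(a,z)=(-1)^{|E||a|}\,Y(\Delta(z)a,z)\,E .
\]
\end{defn}

\section{The Jacobi property}\label{sec:jacobi}

In this section $V$ is of Calabi--Yau type. We use $E$ to transport blocks from one line bundle $N$ to another.

\begin{nolabel}\label{no:hecke}
Let $X$ have coordinates $(z,\theta)$ at a point $x$. Its \emph{modification} $X'$ agrees with $X$ away from $x$, and has the coordinates $(z,z\theta)$ at $x$. Thus $N'=N(-x)$, and $X$ can be recovered from $X'$ and its coordinates. The quotient $\cO_X/\cO_{X'}$ is free with basis $\theta$, and this identifies $\ell(X')$ with $\ell(X)$.

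A section $s$ of $h(\cA)$ on the punctured disc acts on $V$ in two ways, $s_X$ and $s_{X'}$, according to the coordinates used. At a point $z\neq0$ with local parameter $w$, the change of coordinates is $\theta\mapsto(z+w)\theta$. This acts on $V$ precisely by $\Delta(z)$. So Definition \ref{def:CY} says that
\begin{equation}\label{eq:intertwine}
s_X\,E=(-1)^{|E||s|}\,E\,s_{X'} .
\end{equation}
In particular this applies to the operators $\hat u$ of odd vector fields.
\end{nolabel}

\begin{lem}\label{lem:hecke}
Let $U\subset\cT_{g,k}$ be open. Let $O\subset\cP^e|_U$ be open with non-empty connected fibres over $U$, and let $\varphi$ be a superconformal block on $O$. Let $r\geq2g+1$. There is a unique superconformal block $\varphi'$ on all of $\cP^{e-r}|_U$ such that
\begin{equation}\label{eq:hecke}
\varphi'_{X'}(a;b_1,\dots,b_r)=\varphi_X(a;Eb_1,\dots,Eb_r)
\end{equation}
whenever $X$ lies over $O$ and $X'$ is its modification at $r$ ordered auxiliary points. Here $a$ denotes the other insertions, and Koszul signs are understood. The same holds for the inverse modification, with $E^{-1}$ and $\cP^{e+r}$.
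\end{lem}

\begin{proof}
Fix $X'/S$ with its marked points and some auxiliary points, and fix insertions $a$ there. Let $Y\to S$ parametrize ordered $r$-tuples of further distinct points $x_1,\dots,x_r$ with coordinates, subject to $N'(\sum x_i)\in O$.

The fibres of $Y$ are non-empty and connected. Indeed every line bundle of degree $r$ is very ample. By the uniform position theorem \cite[Ch.~III]{ACGH}, the ordered reduced divisors in its linear system that avoid a given finite set form a connected manifold. The Abel map is a submersion at such divisors, the fibres of $O$ are connected, and the group of coordinate changes is connected.

A point of $Y$ determines a supercurve $X$ over $O$. We obtain a function on $Y$ with values in $\ell(X')^n$,
\[
F=\varphi_X(a;E\vac,\dots,E\vac),
\]
which depends only on finite jets of the coordinates. We claim that $F$ is pulled back from $S$.

The algebra $\fg_+=\Der\C[z][\theta]$ acts on $Y$ at each $x_i$, and these actions span the vertical tangent spaces. Let $u\in\fg_+$ be odd. Moving along $u$ leaves $X'$ unchanged. It replaces $X$ by its odd regluing along the same vector field, now written in the coordinates of $X$. We then have two identifications of $\ell(X^u)$ with $\ell(X')$. One uses the new coordinates. The other is $\iota$ followed by the old identification. Both are defined over $\C[\xi]$ and they agree modulo $\xi$, so they coincide by $(*)$. By \eqref{eq:flat} and \eqref{eq:intertwine}, the derivative $uF$ is obtained by inserting $\pm E\hat u\vac=0$ at $x_i$. So $F$ is killed by the odd part of $\fg_+$. The odd part generates $\fg_+$, because
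\[
[z^i\partial_\theta,z^j\theta\partial_z]=z^{i+j}\partial_z+i\,z^{i+j-1}\theta\partial_\theta .
\]
This proves the claim, and we put $\varphi'_{X'}(a)=F$.

By \eqref{eq:intertwine}, the right hand side of \eqref{eq:hecke} is an invariant functional for $X'$. Taking all $b_i=\vac$ shows that $\varphi'_{X'}$ is invariant. Its other properties as a conformal block are inherited from $\varphi$. Both sides of \eqref{eq:hecke} are now invariant, and they agree when all $b_i=\vac$, so they agree by \ref{no:ward}. To check \eqref{eq:flat} for $\varphi'$, choose the $x_i$ away from the reglued point and use \eqref{eq:flat} for $\varphi$.

Uniqueness holds because $Y\to S$ has local sections. The inverse modification is treated in the same way.
\end{proof}

We can now prove part (a) of the theorem in the introduction.

\begin{thm}\label{thm:jacobi}
Let $O\subset\cP^{g-1}|_U$ be open with non-empty connected fibres over $U$. Every superconformal block on $O$ extends uniquely to $\cP^{g-1}|_U$. In particular the correlators \eqref{eq:section} are holomorphic sections over all of $\Pic^{g-1}(C)$.
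\end{thm}

\begin{proof}
Apply Lemma \ref{lem:hecke} to $\varphi$. Then apply its inverse form to $\varphi'$, which is defined on all of $\cP^{g-1-r}|_U$. We obtain a block $\varphi''$ on $\cP^{g-1}|_U$. For $X$ over $O$, and any modification $X'$ of $X$ at $r$ points,
\[
\varphi''_X(a;b_1,\dots,b_r)=\varphi'_{X'}(a;E^{-1}b_1,\dots,E^{-1}b_r)=\pm\varphi_X(a;b_1,\dots,b_r),
\]
with a universal sign. So $\pm\varphi''$ extends $\varphi$. Any global extension has the same transform $\varphi'$, by the uniqueness in the lemma, and is recovered from $\varphi'$ by \eqref{eq:hecke}.
\end{proof}

\begin{rem}
Pull back a section \eqref{eq:section} to $\C^g$. Up to a character of the period lattice, it acquires the factor $\exp(-\pi in\,m\Omega m-2\pi in\,m\cdot\alpha)$ under $\alpha\mapsto\alpha+\Omega m+m'$. This is the elliptic law for index $n/2=c/6$. The extension is canonical, so it commutes with the mapping class group.
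\end{rem}

\section{Light-cone coordinates}\label{sec:lightcone}

From now on $n\leq3$, $d=10-2n$, and $\varphi$ is a superconformal block on $\cP^{g-1}|_U$. We take $U$ small, and assume that $h^0(\delta)=0$ on $U$ for every even $\delta$. Let $\fM_\delta$ be the supermoduli space of SUSY curves with $k$ marked points that lies over $(U,\delta)$.

\begin{nolabel}\label{no:measure}
A \emph{massless scalar} is a chiral or antichiral primary of Neveu--Schwarz weight $1/2$. Explicitly, it is a vector $m$ of charge $q=\pm1$ and $L_0$-weight $(1+q)/2$ with the following properties. It is killed by $L_j,J_j,H_j$ and $Q_{j-1}$ for $j>0$. It is also killed by $Q_{-1}$ if $q=1$, and by $H_0$ if $q=-1$. From $[J_i,Q_j]=Q_{i+j}$ and $[J_i,H_j]=-H_{i+j}$ we get
\begin{equation}\label{eq:neutral}
J_jw=0\quad\text{for all }j\geq0,\qquad\text{where } w=(Q_{-1}+H_0)m .
\end{equation}

Superconformal changes of coordinates act through $L_j-\frac12(j+1)J_j$ and $Q_j+H_{j+1}$ with $j\geq0$. So for massless scalars $m_i\in M_i$, the correlator $\varphi(m_1,\dots,m_k)$ is a section of $\ell^n\otimes\bigotimes_i\omega_{y_i}$. Therefore
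\[
\Psi_\delta(p)=\mu\bigl(\varphi(m_1,\dots,m_k)\otimes\be^{5-n}\bigr)\exp(\pi i\,p\hO p),\qquad
p\hO p=2\,p^+\hO p^-+\sum_{j=1}^{d-2}p^j\hO p^j ,
\]
is a section of $\Ber\Omega^1_{\fM_\delta}$. Here $p^\pm,p^j\in\C^g$, and $p^\perp=(p^1,\dots,p^{d-2})$. The factor $\be^{5-n}\exp(\pi i\,p\hO p)$ is the chiral amplitude of $d$ free superfields \cite{DP89}.
\end{nolabel}

\begin{nolabel}\label{no:frames}
Put $\omega_+=\sum p^+_I\omega_I$. Assume that on $U$ it has simple zeros $Z=\{z_1,\dots,z_{2g-2}\}$, distinct from the $y_i$. Let $\rho$ be a primitive of $\omega_+$, and put $\rho_a=\rho(z_a)$. Choose the coordinate $z$ at $z_a$ so that $\omega_+=z\,dz$, and at $y_i$ take $z=\rho-\rho(y_i)$. These choices are made once for all $\delta$. On $X_0=X_\delta$ put $\theta=\sqrt{dz}$ at each of these points, and write $\theta_a$ for the frame at $z_a$.

Let $X$ be the family over $U\times\C^{0|2g-2+k}$ obtained from $X_0$ by regluing along $G_{1/z}$ at $z_a$ with parameter $\xi_a$, and along $G_1$ at $y_i$ with parameter $\zeta_i$. Regluings of the second kind only move the marked points. At $z_a$ the new coordinates satisfy
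\begin{equation}\label{eq:rho}
z'=z+\frac{\theta\xi_a}{z},\qquad\theta'=\theta+\frac{\xi_a}{z},\qquad\rho=\rho_a+\frac{z'^2}{2}-\theta'\xi_a .
\end{equation}
So $\rho$ is still a regular multivalued function on $X$.

Let $\sS(x,y)$ be the Szeg\H{o} kernel of $\delta$, and let $\sB(x,y)$ be the normalized bidifferential of $C$. Write $\sS_{ab}$ and $\sB_{ab}$ for their values at $(z_a,z_b)$ in our frames, taking constant terms when $a=b$. Then $\sS$ is antisymmetric, while $\sB$ is symmetric and independent of $\delta$. Put
\[
\Xi=\operatorname{diag}(\xi_a),\qquad\sM=\Xi\,\sS\,\Xi,\qquad\sW_{aI}=\omega_I(z_a).
\]
The matrix $\sM$ is even, nilpotent and symmetric, and $\sW p^+=0$.
\end{nolabel}

\begin{lem}\label{lem:periods}
On $X$ we have
\[
\hO=\Omega-2\pi i\,\sW^T(1+\sM\sB)^{-1}\sM\sW,\qquad\iota(\be)=\det(1+\sM\sB)^{-1}\,\be_0 ,
\]
where $\Omega$ and $\be_0$ refer to $X_0$.
\end{lem}

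\begin{proof}
Write even meromorphic sections of $\omega_{X_0}$ as pairs $(\beta,\alpha)$, where $\beta$ is a one-form and $\alpha$ is an odd spinor. Thus $d(f+\theta\alpha)=(df,\alpha)$. At $z_a$ we have
\[
(1+\xi_aG_{1/z})(f+\theta\alpha)=f+\xi_a\alpha/z+\theta(\alpha+\xi_af'/z).
\]
Let $\cN=K(2Z)\oplus\Pi\delta(Z)$. In terms of Laurent coefficients at $z_a$, the formula shows that $\omega_X$ is the kernel of the surjection defined on $\cN$ by
\[
\operatorname{pol}_\xi(\beta,\alpha)=\bigl(\beta_{-1},\ \beta_{-2}+\xi_a\alpha_0,\ \alpha_{-1}-\xi_a\beta_0\bigr)_a .
\]
The $a$-th component is defined over $\C[\xi_a]$. So $\iota$ is the isomorphism obtained by identifying $\cN/\omega_X$ with $\cN/\omega_{X_0}$ through $\operatorname{pol}_\xi$ and $\operatorname{pol}_0$.

We have $H^1(\cN)=0$. A global section of $\cN$ is determined by its $a$-periods $v$, its residues $r_a$ (whose sum is zero), and the coefficients $s_a=\beta_{-2}$ and $x_a=\alpha_{-1}$. Explicitly,
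\[
\beta=\sum v_I\omega_I+\sum s_a\sB(\cdot,z_a)+\beta_r,\qquad\alpha=\sum x_a\sS(\cdot,z_a),
\]
where $\beta_r$ is the normalized differential of the third kind with residues $r$. In these coordinates the $a$-periods and $\operatorname{pol}_\xi$ together form the map
\[
T(v,r,s,x)=\bigl(v,\ r,\ s+\Xi\sS x,\ x-\Xi(\sW v+\sB s+(\beta_r)_0)\bigr).
\]
The variables $s$ are even and the variables $x$ are odd. Hence $\Ber T=\det(1+\Xi\sS\Xi\sB)=\det(1+\sM\sB)$. The generator $\be$ corresponds to the basis of $H^0(\cN)$ dual to the coordinates $T$, and $\be_0$ to the basis dual to $(v,r,s,x)$. Therefore $\iota(\be)=(\Ber T)^{-1}\be_0$.

For a section of $\omega_X$ we have $r=0$ and $s=-\sM(\sW v+\sB s)$. So $s=-(1+\sM\sB)^{-1}\sM\sW v$. The $b$-periods of the section are $\Omega v+2\pi i\,\sW^Ts$, which gives the first formula.
\end{proof}

Let $t$ be the list of the $g$ $b$-periods of $\omega_+$ and the $2g-3$ differences $\rho_a-\rho_1$.

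\begin{lem}\label{lem:KS}
The functions $t$ and $\rho(y_i)-\rho_1$ are coordinates on $U$, and $X$ is a universal family. The coordinate volume $[dt|d\xi]\in\cB(\cS_X)$ satisfies
\[
\iota[dt|d\xi]=\det(1+\sM\sB)^{-1}[dt|d\xi]_0 .
\]
\end{lem}

\begin{proof}
It suffices to treat $k=0$, since $\rho(y_i)$ and $\zeta_i$ are coordinates for the position of the $i$-th point.

Consider $\kappa:\cS_X\to\cO_X$, $u\mapsto u(\rho)$. On $X_0$ this is multiplication by $\omega_+$ on each of $K^{-1}$ and $\delta^{-1}$, up to constant factors. So $\kappa$ is injective, and its cokernel is free with basis $1,\theta'$ at each $z_a$. We obtain
\[
0\to\cO_S\to\bigoplus_a\cO_S\langle1_a,\theta'_a\rangle\to H^1(\cS_X)\to H^1(\cO_X)\to0 .
\]

Cover $X$ by the discs \eqref{eq:rho} and by charts $(\rho,\sqrt{d\rho})$. A variation of the periods of $\omega_+$ changes the gluing by translations of $\rho$. So $\kappa$ takes its Kodaira--Spencer cocycle to a constant cocycle, which represents the variation of the absolute periods. We read off the following, up to universal constants.
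\begin{itemize}
\item The derivative along the $I$-th $b$-period maps to the class in $H^1(\cO_X)$ of a constant cocycle with zero $a$-periods and with the $I$-th unit vector as its $b$-periods. By the bilinear relations, these classes are dual to the normalized basis of $H^0(\omega_X)$.
\item The derivative $\partial/\partial\rho_a$ is the image of $1_a$.
\item The derivative $\partial/\partial\xi_a$ is the image of $\theta'_a$, because $\partial\rho/\partial\xi_a=\theta'$ in \eqref{eq:rho}.
\end{itemize}
These classes form a basis of $H^1(\cS_X)$, which proves the first two assertions. Moreover, under the isomorphism
\begin{equation}\label{eq:kappa}
\cB(\cS_X)\cong\cB(\cO_X)\otimes\Ber(\operatorname{coker}\kappa)^{-1},
\end{equation}
the volume $[dt|d\xi]$ is a universal constant times $\be$, tensored with the frame given by $1_a,\theta'_a$.

As a map of meromorphic sections, $\kappa$ does not depend on $\xi$. Its cokernel at $z_a$, with the frame $1_a,\theta'_a$, is defined over $\C[\xi_a]$. By $(*)$, the isomorphism \eqref{eq:kappa} commutes with $\iota$. Now apply Lemmas \ref{lem:local} and \ref{lem:periods}.
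\end{proof}

\begin{nolabel}\label{no:projection}
We have identified $\fM_\delta$ with $U\times\C^{0|2g-2+k}$. Let $\pi$ be the projection to $U$. Other choices in \ref{no:frames} only permute the odd coordinates and multiply them by roots of unity. So $\pi$ depends only on the differential $\omega_+$.

Define a linear functional $c_\delta$ on $\Theta_\delta^4$, using the split curve $X_0$, by
\begin{equation}\label{eq:cdelta}
\mu\bigl(s\otimes\vartheta(\delta)\bigr)=c_\delta(s)\,[dt|d\xi]_0 .
\end{equation}
We have $\hat G_{1/z}\vac=-(Q+H)$ and $\hat G_1m_i=-w_i$, with $w_i$ as in \eqref{eq:neutral}. Repeated use of \eqref{eq:flat} therefore gives $\iota\varphi_X(m_1,\dots,m_k)=\varphi^{\xi,\zeta}$, where
\[
\varphi^{\xi,\zeta}=\varphi_{X_\delta}\Bigl(\bigotimes_i(m_i-\zeta_iw_i)\otimes\bigotimes_a\bigl(\vac-\xi_a(Q+H)\bigr)\Bigr).
\]
Combining Lemmas \ref{lem:local}, \ref{lem:periods} and \ref{lem:KS}, we arrive at an exact formula for the measure.
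\end{nolabel}

\begin{prop}\label{prop:measure}
In the coordinates above,
\[
\Psi_\delta(p)=c_\delta\bigl(\varphi^{\xi,\zeta}\otimes\vartheta(\delta)^{4-n}\bigr)\,\det(1+\sM\sB)^{n-4}\,e^{\pi i\,p\hO p}\;[dt|d\xi]\prod_i[d\rho(y_i)|d\zeta_i].
\]
\end{prop}

The exponent $n-4$ is the sum of $n-5$, from $\be^{5-n}$, and $1$, from the coordinate volume.

\section{The sum over spin structures}\label{sec:sum}

We fix a point of $U$, and keep the coordinates $z$ at the points of $Z$. For $A\subset Z$ put $N_A=\bigotimes_{a\in A}N_{z_a}$. The first step is to extend the functionals $c_\delta$ over the whole Jacobian.

\begin{lem}\label{lem:Phi}
There is an isomorphism
\[
\Phi_N:\Theta_N^4\longrightarrow\lambda(N^2)^{-1}\otimes N_Z ,
\]
functorial and holomorphic in the line bundle $N$ of degree $g-1$, with the following property. For a generator $\varepsilon$ of $\lambda(K)^{-1}$ independent of $\delta$, and for every even $\delta$,
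\begin{equation}\label{eq:Phi}
\Phi_\delta(s)=c_\delta(s)\;\varepsilon\otimes\theta_1\cdots\theta_{2g-2}.
\end{equation}
\end{lem}

\begin{proof}
Put $N'=KN^{-1}$. On the supercurve $X_{N'}$, let $L$ and $\cF$ be the pullbacks of $N$ and of a line bundle $R$ on $C$. The inverse of the left hand side of \eqref{eq:voronov} is then
\[
\Lambda(R)=\lambda(RK)\,\lambda(R)\,\lambda(RN)^{-1}\lambda(RN')^{-1}.
\]
By \ref{no:mumford} we have $\Lambda(K)\Lambda(N)\cong\Lambda(\cO)^2$, functorially in $N$. After cancelling, this reads
\begin{equation}\label{eq:family}
\lambda(K^2)\,\lambda(KN')^{-1}\cong\lambda(N^2)\,\lambda(K)^2\lambda(\cO)^2\,\lambda(N)^{-3}\lambda(N')^{-2}.
\end{equation}
For $N=N'=\delta$ we have $L=\Pi\omega$, and $R=\cO,N,K$ give $\cF=\cO,L,L^2$. So at $\delta$ the isomorphism \eqref{eq:family} is exactly the one that defines $\mu$.

Serre duality gives $\lambda(N')\cong\lambda(N)$, compatibly with $\vartheta$. Serre duality and the sequence $0\to NK^{-1}\xrightarrow{\omega_+}N\to N|_Z\to0$ give
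\[
\lambda(KN')^{-1}\cong\lambda(NK^{-1})^{-1}\cong\Theta_N\otimes N_Z .
\]
At $N=\delta$ this is the odd part of \eqref{eq:kappa}, up to a universal constant. Under it, $[dt|d\xi]_0$ becomes $\vartheta(\delta)\otimes\theta_1\cdots\theta_{2g-2}$, tensored with an element of $\lambda(K^2)$ that does not involve $\delta$.

Now trivialize the lines $\lambda(\cO)$, $\lambda(K)$ and $\lambda(K^2)$ that are written explicitly in \eqref{eq:family}; they do not depend on $N$. We obtain $\lambda(N^2)\otimes\Theta_N^5\cong\Theta_N\otimes N_Z$. Cancelling one factor $\Theta_N$ defines $\Phi_N$, and \eqref{eq:Phi} is a restatement of \eqref{eq:cdelta}.
\end{proof}

For odd $\delta$ we \emph{define} $c_\delta$ by \eqref{eq:Phi}, after choosing frames $\theta_a=\sqrt{dz}$. In what follows, the lines $\delta_A$ are trivialized by the $\theta_a$.

\begin{prop}\label{prop:trace}
Let $Z=A\sqcup B$ with $|A|=|B|=g-1$. Let $F$ be any holomorphic section of $\Theta^4\otimes N_A^{-1}\otimes N_B$ over $\Pic^{g-1}(C)$. Then
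\[
\sum_\delta c_\delta\bigl(F(\delta)\bigr)=0,
\]
where the sum is over all $4^g$ theta characteristics.
\end{prop}

\begin{proof}
The image $\Phi(F)$ is a section of
\[
\lambda(N^2)^{-1}\otimes N_B^2\cong\lambda\bigl(N^2(-B)\bigr)^{-1}.
\]
This is the pullback of $\Theta$ under the finite \'etale map
\[
\varpi:\Pic^{g-1}(C)\to\Pic^{g-1}(C),\qquad N\mapsto N^2(-B).
\]
The trace of $\Phi(F)$ along $\varpi$ is a holomorphic section of $\Theta$, hence a multiple of $\vartheta$. It therefore vanishes at $K(-B)\cong\cO(A)$, since this bundle is effective.

The fibre of $\varpi$ over $K(-B)$ is the set of theta characteristics. By \eqref{eq:Phi} and $\theta_b^2=dz$, the term of the trace at $\delta$ is $c_\delta(F(\delta))$ times a generator of $\Theta_{K(-B)}$ that does not depend on $\delta$.
\end{proof}

\begin{nolabel}\label{no:fermions}
We next recall the free fermion correlators. Let $A,B\subset Z$ be disjoint ordered subsets of the same size. For $h^0(N)=0$, let $\sS_N$ be the Szeg\H{o} kernel of $N$, and put
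\[
f_N(A,B)=\vartheta(N)\,\det\bigl(\sS_N(z_b,z_a)\bigr)_{b\in B,\,a\in A}\ \in\ \Theta_N\otimes N_A^{-1}\otimes N_B .
\]
The sections $\sS_N(\cdot,z_a)$ form a basis of $H^0(N(A))$, and the determinant is that of their restriction to $B$. So $f_N(A,B)=\pm\vartheta(N(A-B))$, and it extends holomorphically to all $N$.

The involution $N\mapsto N'=KN^{-1}$ lifts to $\Theta$ so as to preserve $\vartheta$. Since $\vartheta$ vanishes to order $h^0(\delta)$ at the fixed point $\delta$, the lift acts on $\Theta_\delta$ by $(-1)^{h^0(\delta)}$. We also have $\sS_N(x,y)=-\sS_{N'}(y,x)$. It follows that, for every theta characteristic,
\begin{equation}\label{eq:swap}
f_\delta(B,A)=(-1)^{|A|+h^0(\delta)}f_\delta(A,B).
\end{equation}
\end{nolabel}

We come to the main result, which is part (b) of the theorem in the introduction.

\begin{thm}\label{thm:main}
Let $V$ be of Calabi--Yau type with $n\leq3$, and let $m_1,\dots,m_k$ be massless scalars. Let $U$ and $p^+$ be as in section \ref{sec:lightcone}. Then for every superconformal block, and for all $p^-$ and $p^\perp$,
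\[
\sum_{\delta\ \mathrm{even}}\pi_*\Psi_\delta(p)=0 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:jacobi}, $\varphi$ is defined over the whole Jacobian. We must sum over $\delta$ the coefficient of $\prod\xi_a\prod\zeta_i$ in Proposition \ref{prop:measure}.

Since $\sW p^+=0$, Lemma \ref{lem:periods} gives $p^+\hO p^-=p^+\Omega p^-$. Put $v^j=2\pi i\,\sW p^j$. As $d-2=2(4-n)$, the same lemma gives
\begin{equation}\label{eq:gauss}
\det(1+\sM\sB)^{n-4}e^{\pi i\,p(\hO-\Omega)p}=\prod_{j=1}^{d-2}\det(1+\sM\sB)^{-1/2}\exp\Bigl(-\tfrac12(v^j)^T(1+\sM\sB)^{-1}\sM v^j\Bigr).
\end{equation}

Introduce vectors of commuting variables $P^j=(P^j_a)_{a\in Z}$, for $1\leq j\leq d-2$. Let $\mathbb{E}$ be the linear functional on polynomials in these variables that treats the $P^j$ as independent Gaussian vectors with means $v^j$ and covariance $\sB$. It does not depend on $\delta$. The usual Gaussian formula is an identity of formal power series in a symmetric matrix, so it applies to the nilpotent matrix $\sM$. It shows that \eqref{eq:gauss} equals
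\[
\mathbb{E}\exp\Bigl(-\tfrac12\sum_{j=1}^{d-2}(P^j)^T\sM P^j\Bigr)=\mathbb{E}\prod_{j=1}^{4-n}\exp\Bigl(-\sum_{a,b}x^j_b\,\xi_b\,\sS_{ba}\,\xi_a\,y^j_a\Bigr),
\]
where $x^j,y^j=(P^{2j-1}\pm iP^{2j})/\sqrt2$. The $j$-th exponential on the right is a sum over disjoint subsets $A_j,B_j\subset Z$ of equal size. Its terms are
\[
\pm\,\det(\sS_{ba})_{b\in B_j,\,a\in A_j}\prod_{b\in B_j}x^j_b\xi_b\prod_{a\in A_j}y^j_a\xi_a .
\]

Expand $\varphi^{\xi,\zeta}$ as well. We find that $\pi_*\Psi_\delta(p)$ is a linear combination, \emph{with coefficients independent of $\delta$}, of the numbers $c_\delta(F(\delta))$, where
\[
F(N)=\varphi_{X_N}\bigl(w_1,\dots,w_k;\ H\text{ at }A_0,\ Q\text{ at }B_0\bigr)\prod_{j=1}^{4-n}f_N(A_j,B_j).
\]
Here the sets $A_j,B_j$, for $0\leq j\leq4-n$, run over partitions of $Z$ with $|A_j|=|B_j|$ for $j\geq1$.

Put $A=\bigcup A_j$ and $B=\bigcup B_j$. By \eqref{eq:neutral} and \ref{no:charge}, the first factor of $F$ vanishes unless $|A_0|=|B_0|$, and it is a section of $\Theta^n\otimes N_{A_0}^{-1}\otimes N_{B_0}$. By Theorem \ref{thm:jacobi} it is holomorphic on all of $\Pic^{g-1}(C)$. So $F$ is a holomorphic section of $\Theta^4\otimes N_A^{-1}\otimes N_B$, and Proposition \ref{prop:trace} gives
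\[
\sum_{\delta\ \mathrm{even}}c_\delta(F(\delta))+\sum_{\delta\ \mathrm{odd}}c_\delta(F(\delta))=0 .
\]

Since $n\leq3$, the factor $f_N(A_1,B_1)$ is present. Apply the proposition again with $A_1$ and $B_1$ exchanged. By \eqref{eq:swap} we obtain the same identity with a relative minus sign between the two sums. So the sum over even $\delta$ vanishes.
\end{proof}

It remains to compare $\pi$ with other projections.

\begin{cor}\label{cor:other}
Keep the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item For any projections $\pi'_\delta:\fM_\delta\to U$ we have
\[
\sum_{\delta\ \mathrm{even}}\pi'_{\delta*}\Psi_\delta(p)=d\bigl(\eta\,e^{\pi i\,p\Omega p}\bigr),
\]
where $\eta$ is a holomorphic form on $U$ that is polynomial in $p^-$ and $p^\perp$.
\item If $k=0$ and $g\leq d-1$, then $\sum_{\delta\ \mathrm{even}}\pi_*\bigl(h(\hO)\Psi_\delta(0)\bigr)=0$ for every holomorphic function $h$ of the period matrix.
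\item If $k=0$ and $g=2$ or $3$, then $\sum_{\delta\ \mathrm{even}}\pi'_{\delta*}\Psi_\delta(0)=0$ for the projections defined by $\hO$.
\end{enumerate}
\end{cor}

\begin{proof}
Take coordinates $\tau$ on $U$, and write $\pi'^*_\delta\tau=\pi^*\tau+\nu$ with $\nu$ nilpotent. Pairing with test functions and using Taylor's formula gives, as in \cite{Rot},
\begin{equation}\label{eq:rothstein}
\pi'_{\delta*}\Psi=\sum_\alpha\frac{(-\partial_\tau)^\alpha}{\alpha!}\,\pi_*(\nu^\alpha\Psi).
\end{equation}
The sum is finite, and the terms with $\alpha\neq0$ are exact. Since $\hO-\Omega$ is nilpotent, each $\pi_*(\nu^\alpha\Psi_\delta(p))$ is $e^{\pi i\,p\Omega p}$ times a polynomial. This proves (a).

For (b), write $p\hO p=\tr(\Pi\hO)$ with $\Pi=p^+(p^-)^T+p^-(p^+)^T+\sum_jp^j(p^j)^T$. Fix $p^+$. Modulo $p^+$, any symmetric matrix is a sum of $g-1\leq d-2$ squares. So $\Pi$ runs over all symmetric matrices as $p^-$ and $p^\perp$ vary. The sum in (b) is a differential operator of finite order applied to $h$. By Theorem \ref{thm:main} it kills all exponentials $h(\Omega)=e^{\pi i\tr(\Pi\Omega)}$, so it is zero.

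For (c), note that $g\leq3\leq d-1$, and that the entries $\tau_j$ of $\Omega$ are coordinates on $U$. Write $\sum_\delta\pi'_{\delta*}\Psi_\delta(0)=a\,d\tau$. Apply \eqref{eq:rothstein} and (b) to $e^{\sum s_j\tau_j}$, evaluated at $\hO$. We get
\[
a=\sum_j(\partial_j+s_j)\,\eta_j ,
\]
with $\eta_j$ polynomial in $s$. The linear map $f(\tau)s^\alpha\mapsto(-\partial_\tau)^\alpha f$ kills the right hand side and fixes $a$. Hence $a=0$.
\end{proof}

For the projection defined by $\hO$ we have $\pi'_{\delta*}\Psi_\delta(p)=e^{\pi i\,p\Omega p}\,\pi'_{\delta*}\Psi_\delta(0)$. So this completes the proof of part (c) of the theorem in the introduction.

\section{Examples}\label{sec:examples}

\begin{nolabel}\label{no:lattice}
Let $n\geq1$. Suppose that $V$ contains vectors $e^\pm$ of charge $\pm n$ which, together with $J$, generate the vertex superalgebra of the lattice $\sqrt n\,\mathbb{Z}$. Then $V$ is of Calabi--Yau type. The operator $E$ is the lattice shift, obtained from $Y(e^+,z)$ by removing its Heisenberg exponentials and the factor $z^{J_0}$; see \cite{Li}.

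The smallest algebras of this kind are Odake's extensions of the $N=2$ algebra \cite{Oda}. For $n=2$ this is the small $N=4$ algebra with $c=6$. The theorem therefore applies to every topological $N=2$ vertex algebra that is a conformal extension of one of them. This includes the chiral algebras of Gepner models, after the projection to integral charges \cite{Gep}. It also includes the invariants of $n$ free complex superfields under any finite subgroup of $SU(n)$. The case $n=0$, $V=\C$ is flat space.
\end{nolabel}

\begin{nolabel}
Let $M$ be a compact Calabi--Yau $n$-fold, and let $V=H^*(M,\Omega^{\mathrm{ch}}_M)$, the example with which \cite{HvE} closes. The holomorphic volume form and the dual polyvector field give vectors $e^\pm$ as in \ref{no:lattice} \cite{EHKZ}. So Theorem \ref{thm:jacobi} applies to $V$, and Theorem \ref{thm:main} applies when $n\leq3$. We do not need to know whether $V$ is rational, or even finitely generated.
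\end{nolabel}

\end{document}
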